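\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\Head}[1]{\medbreak\noindent{\bf #1.}\ }
\newcommand{\qedclaim}{\hfill$\triangle$\smallskip}
\DeclareMathOperator{\hi}{high}
\DeclareMathOperator{\lo}{low}
\DeclareMathOperator{\lft}{left}
\DeclareMathOperator{\rgt}{right}

\title{On the Order Dimension of Locally Planar Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Brightwell and Trotter, four linear orders suffice to
describe the incidences between the vertices, edges and faces of a planar
map. On surfaces of growing genus no bounded number suffices. We determine
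the surfaces on which the bound four holds for all locally planar maps. Let
$\PP_M$ be the vertex-edge-face poset and $\QQ_M$ the vertex-face poset of a
map $M$ on a closed surface $\Sigma$ other than the sphere. We prove:
\begin{itemize}
\item If $\Sigma$ is orientable and the face-width of $M$ is large in terms
of the genus, then $\dim(\PP_M)=\dim(\QQ_M)=4$.
\item If $\Sigma$ is non-orientable and the face-width is at least three,
then $\dim(\QQ_M)\ge5$.
\end{itemize}
Thus the theorems of Brightwell and Trotter extend, with the same constant,
to every orientable surface and to no other surface. It follows that posets
of height two whose cover graphs are locally planar on an orientable surface
have dimension at most four.
\end{abstract}

\section{Introduction}

We study the order dimension of posets that come from maps on surfaces. A
\emph{map} $M$ is a finite connected multigraph embedded in a closed surface
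$\Sigma$ so that its complement consists of open discs. Their closures are
the \emph{faces}. When $\Sigma$ is not the sphere, the \emph{face-width} of
$M$ is the least number of times that a non-contractible closed curve meets
the graph. Maps whose face-width is large in terms of $\Sigma$ are called
\emph{locally planar}; see~\cite{MT}.

The vertices, edges and faces of $M$, ordered by incidence, form the
\emph{vertex-edge-face poset} $\PP_M$. Omitting the edges gives the
\emph{vertex-face poset} $\QQ_M$. The \emph{dimension} of a poset, due to
Dushnik and Miller~\cite{DM}, is the least number of linear orders whose
intersection is the poset. Equivalently, it is the least $t$ such that the
poset embeds in $\RR^t$ with the coordinatewise order.

The connection between dimension and topology begins with
Schnyder~\cite{Sch}, who showed that a graph is planar exactly when its
vertex-edge poset has dimension at most three. Brightwell and Trotter added
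the faces.

\begin{thm}[Brightwell and Trotter \cite{BT93,BT97}]\label{thm:bt}
Every planar map $M$ has $\dim(\PP_M)\le4$. For $3$-connected planar maps,
$\dim(\QQ_M)=\dim(\PP_M)=4$.
\end{thm}

Felsner and Nilsson~\cite{FN} investigated which planar maps have dimension
less than four, and found that such maps are very special. We ask the
complementary question: how far beyond the plane does the bound four remain
valid?

Some hypothesis is needed already on the torus. There $K_5$ has an embedding
with five quadrangular faces, each missing a different vertex, so that
$\QQ_M$ is the standard example of dimension five. The best upper bounds
that we know of come from boxicity. The dimension of a poset is at most
twice the boxicity of its comparability graph~\cite{ABC}, and for $\PP_M$
this graph is the barycentric subdivision of $M$. A theorem of Scott and
Wood~\cite{SW} therefore gives $\dim(\PP_M)=O(\sqrt{g\log g})$ in genus $g$,
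and a theorem of Esperet~\cite{Esp} gives $\dim(\PP_M)\le10$ for locally
planar maps on orientable surfaces. Schnyder woods, the main tool in the
plane, have been generalized to other surfaces~\cite{CFL,GKL,GL}. On the
torus they yield a periodic orthogonal surface~\cite{GL}, which represents
the universal cover and not the map itself.

\subsection{Our contributions}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[\rm(i)] For every $g\ge1$ there is a number $\rho(g)$ such that every
map $M$ of face-width at least $\rho(g)$ on the orientable surface of genus
$g$ satisfies
\[ \dim(\QQ_M)=\dim(\PP_M)=4 .\]
\item[\rm(ii)] Every map $M$ of face-width at least $3$ on a non-orientable
surface satisfies $\dim(\QQ_M)\ge5$.
\end{enumerate}
\end{thm}

So the dimension of a locally planar map detects whether the surface is
orientable, while on orientable surfaces it is independent of the genus.
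Loops, multiple edges and cut vertices are allowed.

Felsner, Li and Trotter~\cite{FLT} proved that posets of height two with
planar cover graphs have dimension at most four. This result extends as
well.

\begin{cor}\label{cor:height}
Let $G$ be the graph of a map on the orientable surface of genus $g$, and
let all non-contractible cycles of $G$ have length at least $2\rho(g)$. Then
every poset of height two with cover graph $G$ has dimension at most four.
If $G$ is simple, its vertex-edge poset has dimension at most four.
\end{cor}

In Section~\ref{sec:lower} we decompose maps and prove the lower bounds. In
Section~\ref{sec:extend} we reduce the upper bound to the construction of
four orders on the vertices of a polyhedral map. The heart of the paper is
Section~\ref{sec:frames}. There the surface, whatever its genus, is cut into
four large discs and a number of small triangles. Each piece is represented
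with three of the four orders, and we show how to interleave these
representations. In Section~\ref{sec:find} we prove that large face-width
provides such a dissection.

\subsection{Tools from dimension theory and topology}

A linear order on vertices \emph{separates} a vertex $v$ from a face $F$ if
$v$ is above all vertices of $F$. A family of orders is \emph{separating} if
every vertex is separated from every face not containing it by some member
of the family. If $\dim(\QQ_M)\le t$, then $M$ has a separating family of
$t$ orders.

We need the planar theorem in the following strong form. It is obtained by
ordering the vertices of a rigid geodesic embedding by their three
coordinates.

\begin{thm}[\cite{BT93}; in this form \cite{Fel,FZ,Mil}]\label{thm:planar}
Let $G$ be a $3$-connected plane graph with outer triangle $z_1z_2z_3$. There
are linear orders $<_1,<_2,<_3$ on its vertices such that $z_j$ is largest in
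$<_j$, and every vertex is separated by one of them from each bounded face
not containing it.
\end{thm}

Given $t$ linear orders on a non-empty finite set $W$, the \emph{Scarf
complex} $K(W)$ consists of the sets $\sigma\subseteq W$ with the following
property: for each $x\in W$, one of the orders has $x\ge y$ for all
$y\in\sigma$.

\begin{thm}[Scarf \cite{Sca}; Bayer, Peeva and Sturmfels \cite{BPS}]
\label{thm:scarf}
The complex $K(W)$ is contractible and embeds in $\RR^{t-1}$.
\end{thm}

Local planarity enters through the theorem on surface minors, which we state
for graphs of maximum degree three.

\begin{thm}[Robertson and Seymour \cite{RS}, see \cite{MT}]\label{thm:rs}
Let $\Gamma$ be a graph of maximum degree three embedded in a closed surface
$\Sigma$ other than the sphere. If $M$ is a map on $\Sigma$ of sufficiently
large face-width, then some homeomorphism of $\Sigma$ carries $\Gamma$, as a
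point set, onto a subgraph of $M$.
\end{thm}

From now on $\Sigma$ is not the sphere. The empty set counts as connected.

\section{Polyhedral maps and the lower bounds}\label{sec:lower}

A map is \emph{polyhedral} if its graph is simple with minimum degree at
least three, every face is bounded by a cycle, and two faces meet in
nothing, a vertex or an edge. A map is \emph{plain} if it has no loops and
every edge lies on two different faces. We use two operations on plain maps.

\begin{enumerate}
\item[(D)] \emph{Attaching a digon.} Inside a face $F$, at a corner $u$ of
$F$, add a new vertex and join it to $u$ by two edges which bound a new
face.
\item[(N)] \emph{Inserting a network.} Replace an edge $uv$ by a plane graph
$N$ with $u$ and $v$ on its outer face, such that $N+uv$ is loopless and
$2$-connected.
\end{enumerate}

The next lemma is a version of a standard fact (cf.~\cite{MT,RV}).

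\begin{lemma}\label{lem:core}
Every plain map of face-width at least $3$ arises, by operations {\rm(D)}
and {\rm(N)}, from a polyhedral map of at least the same face-width.
\end{lemma}

\begin{proof}
We use induction on the number of edges. The two reductions below keep the
map plain and do not decrease the face-width.

Suppose that some disc contains an edge, while its boundary meets the graph
only in one vertex $u$. Choose it so that the graph $B$ in it has the fewest
edges. Then $B$ has no loops, bridges or cut vertices. Delete all of $B$
except $u$. The map is recovered by attaching a digon and replacing one of
its edges by $B-e$, where $e$ is an outer edge of $B$ at $u$.

If there is no such disc, all faces are bounded by cycles, because the
face-width exceeds one. Let $u,v$ be common vertices of two faces $F,F'$.
The closed curve through $u,F,v,F'$ is contractible and bounds a disc. Let
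$N$ be the graph in this disc. All faces of $N+uv$ are bounded by cycles, so
$N$ is a network. If it has more than one edge, replace it by one edge.

If neither reduction applies, any two common vertices of two faces are
joined by a common edge. Two faces sharing more than an edge would then have
the same boundary, and $\Sigma$ would be a sphere. In particular there is no
vertex of degree two. Parallel edges $uv$ would force all faces on edges
$uv$ to be digons, which again gives a sphere. So the map is polyhedral.
\end{proof}

Let $M$ be any map of face-width at least $3$. Subdivide every loop, and
double every edge that has the same face on both sides. This gives a plain
map $M^+$ of at least the same face-width, and $\PP_M$ is a subposet of
$\PP_{M^+}$. We call the polyhedral map $M_0$ which Lemma~\ref{lem:core}
yields for $M^+$ a \emph{core} of $M$. The added vertices of degree two and
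the added digons do not belong to $M_0$. Therefore
\begin{equation}\label{eq:core}
\dim(\QQ_{M_0})\le\dim(\QQ_M)\le\dim(\PP_M)\le\dim(\PP_{M^+}).
\end{equation}

For triangulations, the following bounds are immediate from the embedding
theorems in~\cite{BPS,Oss}. A nerve argument extends them to other maps.

\begin{prop}\label{prop:lower}
If $M$ has face-width at least $3$, then $\dim(\QQ_M)\ge4$. If in addition
$\Sigma$ is non-orientable, then $\dim(\QQ_M)\ge5$.
\end{prop}

\begin{proof}
By \eqref{eq:core} we may assume that $M$ is polyhedral. Take a separating
family of $t$ orders on the vertex set $V$. Let $W\ne\emptyset$ be the vertex
set of a face or of an intersection of faces. Every vertex outside $W$ is
above all of $W$ in some order. Hence $K(W)$ is the subcomplex of $K(V)$
induced by $W$.

Let $K$ be the union of the complexes $K(V(F))$ over all faces $F$. By
Theorem~\ref{thm:scarf}, all non-empty intersections in this cover are
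contractible. The cover of $\Sigma$ by the faces has the same property and
the same nerve. So $K$ is homotopy equivalent to $\Sigma$, and $K$ embeds in
$\RR^{t-1}$.

By Alexander duality, a finite complex in $\RR^2$ has
$H_2(K;\mathbb Z_2)=0$, and a finite complex in $\RR^3$ has torsion-free
$H_1(K;\mathbb Z)$. The first property fails for every closed surface, and
the second for every non-orientable one.
\end{proof}

\section{From vertex orders to vertex-edge-face posets}\label{sec:extend}

Consider an embedding of the vertex-edge-face poset of a plain map in
$\RR^4$. Let $e$ be an edge with ends $u,v$ and faces $F,F'$. We call $e$
\emph{free} if each of $u,v,F,F'$ agrees with $e$ in exactly one coordinate,
and these four coordinates are different.

\begin{prop}\label{prop:extend}
Let $M_0$ be a polyhedral map with a separating family of four orders, and
let $M$ arise from $M_0$ by operations {\rm(D)} and {\rm(N)}. Then $\PP_M$
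has an embedding in $\RR^4$ in which all edges are free.
\end{prop}

\begin{proof}
We begin with $M_0$. The coordinates of a vertex are its ranks in the four
orders. The coordinates of a face are the maxima over its vertices,
increased by a number in $(0,1)$ that is different for different faces. This
embeds $\QQ_{M_0}$ without ties.

Let $e=uv$ lie on $F$ and $F'$. Let $U$, $U'$, $\Phi$ and $\Phi'$ be the sets
of coordinates in which $u>v$, $v>u$, $F<F'$ and $F'<F$, respectively. They
are non-empty and form two complementary pairs.

\Head{Claim A} The four sets have distinct representatives.
\smallskip

\noindent
Otherwise, by Hall's theorem and symmetry, $U=\Phi=\{a\}$. Let $w\ne u$ be
the other neighbor of $v$ on $F'$. Then $w\notin F$, while $w<F'<F$ in all
coordinates except $a$. Hence $w_a>F_a>u_a$. In the other coordinates $u<v$.
Thus $u$ is below both faces on the edge $vw$. These faces share three
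vertices, a contradiction.
\qedclaim

Give $e$ the values of $u$, $v$, $F$ and $F'$ in the four representative
coordinates. Then $u,v<e<F,F'$, and $e$ is free. There are no further
comparabilities, because $u,v$ are the only vertices of $F\cap F'$, and
$F,F'$ are the only faces containing both $u$ and $v$.

We now treat the two operations. In both cases we use an edge $e$, and we
translate and permute the coordinates so that $e=0$ and
\[ u_1=v_2=F_3=F'_4=0 .\]
The other coordinates of $u,v$ are negative, and those of $F,F'$ are
positive. New elements are placed within distance $O(\eta)$ of $0$, for a
sufficiently small $\eta>0$. Incomparability is an open condition, so they
are incomparable to all old elements except possibly $u,v,e,F,F'$.

\Head{Operation (D)} Choose an edge $e$ incident to $u$ and $F$. Place the
new vertex $w$, the new edges $e',e''$ and the new face $G$ at
\[
w=\eta(-1,-3,-1,1),\quad e'=\eta(0,-3,0,3),\quad
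e''=\eta(0,-1,0,1),\quad G=\eta(1,-1,1,3).
\]
The new comparabilities are exactly those generated by $u,w<e',e''<F,G$, and
$e',e''$ are free.

\Head{Operation (N)} We use the tessellation representation of Tamassia and
Tollis; see~\cite[Chapter~4]{DETT}. Orient $N$ acyclically with unique source
$v$ and unique sink $u$, and regard $F$ and $F'$ as its left and right outer
faces. The dual, oriented from left to right, is acyclic with unique source
$F$ and unique sink $F'$. Number the vertices by $y$ and the faces by $x$,
injectively and increasingly along these orientations, with $y(v)=x(F)=0$
and $y(u)=x(F')=1$.

Each new element $o$ has a lowest and a highest vertex, and a left and a
right face. For a vertex, $\lo o=\hi o=o$, and for a face, $\lft o=\rgt o=o$.
Place $o$ at
\[
\eta\,\bigl(\,y(\hi o)-1,\ -y(\lo o),\ x(\lft o),\ 1-x(\rgt o)\,\bigr).
\]
Then $o>u$ exactly when $\hi o=u$, and $o<F$ exactly when $\lft o=F$. The
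same holds for $v$ and $F'$. For new elements, $o\le o'$ in $\RR^4$ means
\begin{align*}
&y(\lo o')\le y(\lo o)\le y(\hi o)\le y(\hi o'),\\
&x(\lft o)\le x(\lft o')\le x(\rgt o')\le x(\rgt o).
\end{align*}
These inequalities hold whenever $o<o'$ in $\PP_M$. For the converse we use
a basic property of such orientations~\cite[Section~4.2]{DETT}. For any two
elements there is a directed path, possibly trivial, from the highest vertex
of one to the lowest vertex of the other, or a directed dual path from the
right face of one to the left face of the other. In the first case the
inequalities force $o$ to be the vertex $\lo o'$ or $\hi o'$. In the second
case they force $o'$ to be the face $\lft o$ or $\rgt o$. So we have an
embedding.

Finally, slightly decrease the last two coordinates of the new vertices, and
slightly increase the first two coordinates of the new faces. This preserves
the embedding and makes all new edges free.
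\end{proof}

\section{Frames and their four orders}\label{sec:frames}

In this section and the next, $M$ is polyhedral. A \emph{disc} of $M$ is a
union of faces that is homeomorphic to a closed disc. When we order a disc
or a path, we mean its vertex set.

\subsection{Triangles and sheets}

A \emph{triangle} is a disc whose boundary is divided by three distinct
\emph{corners} into three \emph{sides}, such that each face of the disc meets
each side in a connected set.

\begin{lemma}\label{lem:triangle}
Let $\Delta$ be a triangle with corners $t_1,t_2,t_3$, and let $P_j$ be the
side opposite to $t_j$. There is a separating family $<_1,<_2,<_3$ for the
vertices and faces of $\Delta$ such that, in $<_j$, the corner $t_j$ is
largest, the two sides at $t_j$ increase towards $t_j$, and $P_j$ is an
initial segment. The order $<_j$ separates no vertex of $P_j$ from a face of
$\Delta$, and $P_j$ may be rearranged arbitrarily in $<_j$.
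\end{lemma}

\begin{proof}
Let $\{j,k,l\}=\{1,2,3\}$. Draw $\Delta$ inside a $3$-cycle $z_1z_2z_3$ and
add the edges $z_jt_j$. Let $G_j$ be the new face along $P_j$. Suppress the
vertices of degree two; they are inner vertices of sides. All faces are now
bounded by cycles, and two of them meet in at most a vertex or an edge. So
the graph is $3$-connected, and we take the orders of
Theorem~\ref{thm:planar}.

The face $G_j$ contains $z_k$ and $z_l$, so only $<_j$ can separate a vertex
from it. Hence $G_j$ is an initial segment of $<_j$. Every other face has a
vertex outside $G_j$. This proves the statements about $P_j$ in $<_j$.

Every vertex $v\ne t_j$ of $\Delta$ lies on a bounded face that misses $t_j$.
Since $t_j\in G_k\cap G_l$, only $<_j$ can separate $t_j$ from this face.
Thus $v<_jt_j$.

An edge of $P_j$ lies on a face of $\Delta$ that contains no further vertex
of $P_j$. So every further vertex of $P_j$ is above both ends of the edge in
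$<_k$ or in $<_l$. Moreover, the two ends of $P_j$ are its least vertices in
$<_k$ and $<_l$, respectively. It follows that for any distinct
$p,p'\in P_j$, the vertex $p$ is above $p'$ in one of these orders. Thus
$<_k$ and $<_l$ are opposite on $P_j$, and every edge of $P_j$ joins
consecutive vertices. So $P_j$ is monotone as claimed.

It remains to restore the vertices suppressed on an edge $xy$ of $P_j$, where
$x$ is the end closer to $t_k$. Put them at the bottom of $<_j$, immediately
below $x$ in $<_k$, and immediately below $y$ in $<_l$, keeping $P_j$ monotone
in $<_k$ and $<_l$. No face of $\Delta$ changes its largest vertex in any
order. A face that misses the restored vertices misses $x$ or $y$. That
vertex is separated from the face by $<_k$ or $<_l$, and the same order
separates the restored vertices.
\end{proof}

A \emph{sheet} is a disc $S$ such that each of its faces meets $\partial S$ in
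a connected set, and no two of its faces cover $\partial S$. Choose an edge
of $\partial S$, the \emph{lid}. The face $C$ of $S$ on the lid is the
\emph{closing face}. The rest of $\partial S$ is a path $\Pi$, the
\emph{spine}, which we direct. Let $I$ be the set of interior vertices of $S$.

\begin{lemma}\label{lem:sheet}
There are orders $<^+$ and $<^-$ on $S$, and an order $<^\circ$ on $I$, with
the following properties.
\begin{enumerate}
\item[\rm(a)] The spine increases in $<^+$ and decreases in $<^-$. In both
orders the largest vertex is an end of the spine.
\item[\rm(b)] Extend $<^\circ$ by putting $\Pi$ below $I$ in any way. Then the
three orders separate every vertex of $S$ from every face $F\ne C$ of $S$ not
containing it.
\item[\rm(c)] If a face $F\ne C$ of $S$ meets $\Pi$, then $F\cap\Pi$ is a
subpath. The later vertices of $\Pi$ are separated from $F$ by $<^+$, and the
earlier ones by $<^-$.
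\end{enumerate}
\end{lemma}

\begin{proof}
The faces of $S$ other than $C$ form a disc $\Delta$, bounded by a subpath $P$
of $\Pi$ and a path $Q$ on $C$. If $Q$ were a single edge, the two faces on it
would cover $\partial S$. So $Q$ has an inner vertex. With this vertex and
the ends of $P$ as corners, $\Delta$ is a triangle, since each of its faces
meets $C$ in at most an edge.

Apply Lemma~\ref{lem:triangle}. Let $<^+$ and $<^-$ be the orders in which $P$
increases and decreases, and let $<^\circ$ be the third order restricted to
$I$. Add the vertices of $\Pi$ after $P$ at the top of $<^+$ and the bottom of
$<^-$, and those before $P$ the other way round, keeping $\Pi$ monotone. This
gives (a) and (b), and a vertex of $\Pi$ is always separated by $<^+$ or
$<^-$. Together with (a), this implies (c).
\end{proof}

\subsection{Frames}

The reader may keep the following picture in mind. Take two spheres, each
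with $g+1$ holes centered on its equator. Glue them along the holes so that
the ends of the two equators alternate around every hole. The four
hemispheres are the sheets, and the boundaries of the holes are the
\emph{rings}. On each ring there are four points where three sheets meet.
Each of these points may be blown up into a small triangle.

Subscripts are taken modulo $4$ from now on. A \emph{frame} of $M$ consists of
four sheets $S_0,\dots,S_3$ and the following objects, for $0\le k\le g$ and
$i\in\mathbb Z_4$. We say that they belong to \emph{ring $k$}, and usually
omit the superscript $k$.
\begin{itemize}
\item A \emph{pocket} $T_i^k$. It is a triangle with corners $s_i,a_i,b_i$ and
directed sides
\[ X_i\colon s_i\to a_i,\qquad B_i\colon b_i\to a_i,\qquad
Y_i\colon b_i\to s_i .\]
A pocket may also be a single vertex, which then equals all its corners and
sides.
\item Two directed paths, the \emph{arc} $A_i^k$ and the \emph{stem} $H_i^k$.
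We write $\overline H_i$ for the reversed stem.
\end{itemize}
Let $I_i$, $C_i$ and $\Pi_i$ be the set of interior vertices, the closing face
and the spine of $S_i$. We require the following.
\begin{enumerate}
\item[(F1)] Every face lies in exactly one sheet or pocket. The pockets, arcs,
stems and sets $I_i$ partition the vertices.
\item[(F2)] The cycle $\partial S_i$ is the concatenation, by single edges, of
the vertex sequences
\[ \overline H_{i-1}\;X_{i-1}\;A_{i-1}\;B_i\;A_i\;Y_{i+1}\;H_{i+1} \]
of all rings. The rings appear in the cyclic order $0,1,\dots,g$ for $i=0,1$,
and in the reverse cyclic order for $i=2,3$. This also directs $\Pi_i$.
\item[(F3)] No face contains all vertices of an arc or of a stem.
\item[(F4)] The lids of $S_0,S_1$ lie on $A_0^0$, and those of $S_2,S_3$ lie on
$A_2^0$. The lid of $S_i$ cuts its arc into an initial part $E_i$ and a final
part $D_i$; so $\Pi_i$ begins with $D_i$ and ends with $E_i$. For $i=0,2$ we
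have $D_i\subseteq D_{i+1}$, the path $C_i\cap\partial S_i$ is an initial
segment of $D_{i+1}$, and $C_{i+1}\cap\partial S_{i+1}$ is a final segment of
$E_i$.
\end{enumerate}

\begin{prop}\label{prop:orders}
A polyhedral map with a frame has a separating family of four orders.
\end{prop}

\subsection{The construction}

We define orders $L_0,\dots,L_3$. On the sheet $S_i$, the orders $L_{i+1}$,
$L_{i-1}$ and $L_i$ will play the roles of $<^+$, $<^-$ and $<^\circ$. On a
pocket $T_i$, the orders $L_{i+1},L_{i+2},L_{i+3}$ will be those of
Lemma~\ref{lem:triangle}, with largest vertices $s_i,a_i,b_i$ and initial
sides $B_i,Y_i,X_i$, respectively. Put $T_i'=T_i\sm Y_i$ and
\[
\Lambda_j=(I_{j+2}\sm C_{j+2})\cup\bigcup_{k}H_{j+1}^k,\qquad
\Omega_j=\bigcup_{k}\bigl((T_{j-1}^k\sm B_{j-1}^k)\cup H_{j-1}^k\bigr).
\]
We first order all vertices outside $I_{j-1}\cup I_{j+1}$. From bottom to top,
$L_j$ consists of
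\[
\text{a lower part},\quad\text{one middle part for each ring }k\ge1,\quad
\text{an upper part},\quad\Omega_j,\quad I_j .
\]
The middle parts come in increasing order of $k$ in $L_1$ and $L_2$, and in
decreasing order in $L_3$ and $L_0$. Each consists of the following blocks of
its ring, listed from bottom to top.
\[
\begin{array}{c|lllllllllll}
L_0&H_2&Y_2&A_1&T_1&A_0&T_2'&A_2&B_3&A_3&T_0&H_0\\
L_1&H_3&Y_3&A_2&T_2&A_1&T_3'&A_3&B_0&A_0&T_1&H_1\\
L_2&H_0&Y_0&A_3&T_3&A_2&T_0'&A_0&B_1&A_1&T_2&H_2\\
L_3&H_1&Y_1&A_0&T_0&A_3&T_1'&A_1&B_2&A_2&T_3&H_3
\end{array}
\]
In the lower and upper parts, all pockets, sides, arcs and stems belong to
ring~$0$.
\[
\begin{array}{c|l|l}
&\text{lower part}&\text{upper part}\\ \hline
L_0& C_2\cap I_2,\,D_3,\,\Lambda_0,\,E_1,\,B_3,\,A_3,\,T_0,\,H_0
   & H_2,\,Y_2,\,A_1,\,T_1,\,D_1,\,T_2',\,E_3\\
L_1& C_3\cap I_3,\,E_2,\,\Lambda_1,\,T_2,\,A_1,\,D_0,\,T_1,\,H_1
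   & H_3,\,Y_3,\,D_2,\,T_3',\,A_3,\,B_0,\,E_0\\
L_2& C_0\cap I_0,\,D_1,\,\Lambda_2,\,E_3,\,B_1,\,A_1,\,T_2,\,H_2
   & H_0,\,Y_0,\,A_3,\,T_3,\,D_3,\,T_0',\,E_1\\
L_3& C_1\cap I_1,\,E_0,\,\Lambda_3,\,T_0,\,A_3,\,D_2,\,T_3,\,H_3
   & H_1,\,Y_1,\,D_0,\,T_1',\,A_1,\,B_2,\,E_2
\end{array}
\]
The first table is invariant under every shift of the subscripts, and the
second under the shift by $2$. We order $I_j$ by $<^\circ$, and arrange the
other blocks internally so that
\begin{enumerate}
\item[(O1)] $\Pi_{j-1}$ increases and $\Pi_{j+1}$ decreases in $L_j$;
\item[(O2)] on each pocket $T_i$ with $i\ne j$, the order $L_j$ is the one
given by Lemma~\ref{lem:triangle}, up to a rearrangement of its initial side.
\end{enumerate}

These requirements are compatible. A comparison of the tables with (F2) shows
that $\Pi_{j-1}$ visits the blocks in increasing order, and $\Pi_{j+1}$ in
decreasing order. The two spines traverse their common stems in opposite
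directions. For the pockets take $j=2$; the other cases are shifts of this
one. The sides $X_0\subseteq\Pi_1$ and $B_3\subseteq\Pi_3$ have the required
directions, because $a_0$ and $b_3$ are largest in their pockets. The sides
$Y_0\subseteq\Pi_3$ and $B_1\subseteq\Pi_1$ are initial sides and can be
arranged as needed; note that $s_0$ becomes the least vertex of $T_0$. On
$T_2$ the only requirement is that $X_2$ and $Y_2$ increase towards $s_2$.

Finally, insert $I_{j-1}$ and $I_{j+1}$ so that $L_j$ restricts to $<^+$ on
$S_{j-1}$ and to $<^-$ on $S_{j+1}$. This is possible by (O1). By
Lemma~\ref{lem:sheet}(a), both sheets lie entirely below $\Omega_j$.

\subsection{Proof of Proposition~\ref{prop:orders}}

Let $F$ be a face and $v\notin F$ a vertex. If $v\in I_j$ and $F$ is not a face
of $S_j$, then $L_j$ separates $v$ from $F$. We disregard these pairs from now
on.

\Head{Claim A} The pair is separated if $F$ is a closing face.
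\smallskip

\noindent
Let $F=C_i$, and delete $I_{i-1}\cup I_{i+1}$ from $L_{i+2}$. By (F4), (O1) and
the first two blocks of the lower part, $C_i$ is an initial segment of what
remains.
\qedclaim

\Head{Claim B} The pair is separated if $F$ lies in a pocket $T=T_i^k$.
\smallskip

\noindent
For $v\in T$ this follows from (O2). Otherwise we show that $v$ is above all
of $T$ in some order.

Let $k\ge1$. A vertex of another ring $k'\ge1$ lies in
$\Omega_i\cup\Omega_{i+2}$, or in the middle parts of both $L_i$ and $L_{i+2}$.
These two orders list the rings in opposite directions, and $T$ lies in a
middle part of both. Every vertex of ring $0$ lies in $\Omega_i\cup\Omega_{i+2}$
or in the upper part of $L_i$ or $L_{i+2}$. It remains to consider ring $k$,
where we may assume $i=0$. Here $L_0$ handles $H_0$. The order $L_2$ handles
$A_0,A_1,T_1,T_2,H_1,H_2$, partly through $\Omega_2$. The order $L_3$ handles
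$A_2,A_3,T_3,H_3$.

Let $k=0$. We may assume $i\in\{0,1\}$. For $i=0$, the order $L_0$ handles
everything except the stems $H_1$ of all rings and the blocks
$E_1,D_3,B_3,A_3$ of ring $0$. These stems and $E_1$ are above $T_0$ in $L_2$.
The blocks $D_3\subseteq A_2$, $B_3$ and $A_3$ are above $T_0$ in $L_3$.

For $i=1$, the order $L_1$ handles everything except the stems $H_2$ of all
rings and the blocks $E_2,T_2,A_1,D_0$ of ring $0$. The block
$D_0\subseteq D_1$ is above $T_1$ in $L_0$, and the others are above $T_1$ in
$L_3$.
\qedclaim

Now let $F\ne C_i$ be a face of $S_i$. If $v\in S_i$, we use
Lemma~\ref{lem:sheet}(b). If $v\in\Omega_{i\pm1}$, we use $L_{i\pm1}$. Otherwise
$v$ belongs, in some ring $k$, to
\[
N=(T_{i-1}\sm X_{i-1})\cup A_{i+2}\cup B_{i+2}\cup A_{i+1}\cup T'_{i+1}.
\]
In the next two claims all blocks belong to this ring.

\Head{Claim C} The pair is separated if $k\ge1$.
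\smallskip

\noindent
We may assume $i=1$, so that $N=(T_0\sm X_0)\cup A_3\cup B_3\cup A_2\cup T_2'$.
Compare the subpath $F\cap\Pi_1$ with the stretch $\overline H_0X_0A_0$ of the
spine. By (F3), one of three cases occurs.
\begin{enumerate}
\item[(1)] $F\cap\Pi_1$ is empty or contained in the stretch. Then all
vertices of $F$ lie in $I_1\cup H_0\cup A_0\cup X_0$, and this set is below $N$
in $L_3$.
\item[(2)] $F\cap\Pi_1$ ends before $s_0$. By Lemma~\ref{lem:sheet}(c), $F$ is
below $s_0$ in $L_2$. In this order $s_0$ is below $N$.
\item[(3)] $F\cap\Pi_1$ begins after the first vertex of $A_0$. Then $F$ is
below this vertex in $L_0$. In this order $A_0$ is below $N$. \qedclaim
\end{enumerate}

\Head{Claim D} The pair is separated if $k=0$.
\smallskip

\noindent
We may assume $i\in\{0,1\}$. Let $i=1$. The largest vertex of $S_1$ in $L_0$
belongs to $D_1$, so $L_0$ handles $T_2'$ and $E_3$. What is left of $N$ is
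\[ N'=(T_0\sm X_0)\cup A_3\cup B_3\cup D_3 .\]
The spine ends with the stretch $\overline H_0X_0E_1$, and $E_1\subseteq E_0$. If
$F\cap\Pi_1$ is empty or contained in this stretch, then $F$ is below $N'$ in
$L_3$. Otherwise $F\cap\Pi_1$ ends before $s_0$. Then, in $L_2$, the face $F$ is
below $s_0$, which is below $N'$.

Let $i=0$. The largest vertex of $S_0$ in $L_3$ belongs to $D_0$, so $L_3$
handles $T_1',A_1,B_2$ and $E_2$. What is left of $N$ is
\[ N'=(T_3\sm X_3)\cup D_2 .\]
We distinguish the three cases of Claim~C for the stretch
$\overline H_3X_3A_3$. In the first case $F$ is below $N'$ in $L_2$, since
$D_2\subseteq D_3$. In the second case, in $L_1$, the face $F$ is below $s_3$,
which is below $N'$. In the third case, in $L_3$, the face $F$ is below the
first vertex of $A_3$, which is below $N'$.
\qedclaim

These claims cover all pairs.\qed

\section{Locally planar maps have frames}\label{sec:find}

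The main task is to make faces meet the boundaries of the pieces in connected
sets. We do this by rerouting along faces, an idea familiar from the study of
non-revisiting paths~\cite{Bar}. The regions cut off at the branch points
become the pockets.

\begin{prop}\label{prop:frame}
Every polyhedral map of sufficiently large face-width on the orientable
surface $\Sigma$ of genus $g\ge1$ has a frame.
\end{prop}

\begin{proof}
Let $\Gamma$ be the cubic graph that consists of the \emph{rings}
$t_0^kt_1^kt_2^kt_3^k$ and the \emph{connectors} $t_2^kt_0^{k+1}$ and
$t_1^kt_3^{k+1}$, for $k\in\mathbb Z_{g+1}$. For each $i$, attach a disc $S_i$
along the directed cycle that passes through $t_{i-1},t_i,t_{i+1}$ in every
ring. This gives a closed surface of Euler characteristic
$4(g+1)-6(g+1)+4=2-2g$. If we reverse the boundaries of $S_1$ and $S_3$, every
edge is traversed once in each direction. So the surface is $\Sigma$.

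Fix a Riemannian metric. For $\varepsilon>0$, extend a subdivision of $\Gamma$
to a map of maximum degree three whose faces have diameter less than
$\varepsilon$. Apply Theorem~\ref{thm:rs} to this map. If the face-width of $M$
is large enough, we may thus assume that $M$ contains a subdivision of
$\Gamma$, and that all faces of $M$ have diameter less than $\varepsilon$.

We call a distance or a set \emph{small} if it, or its diameter, is bounded by
a function of $\varepsilon$ that tends to zero and is independent of $M$. A path
or cycle \emph{follows} a fixed simple curve if they have parametrizations at
small distance from each other. By compactness, two points at small distance
on such a path or cycle are joined by a small subpath. Also, a small simple
closed curve bounds a small disc. We shall make a bounded number of rounds of
changes, and take $\varepsilon$ sufficiently small for all of them.

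\Head{Trimming} Let $P$ be a cycle following a ring or the boundary of some
$S_i$. Alternatively, let $P$ be a path following a connector, which meets the
current rings exactly in its two ends. Suppose that a face $F$ meets $P$ in a
disconnected set. Then $F$ lies on one side of $P$, and $F\cap P$ is contained
in a small subpath. A \emph{gap} of $F$ is the part of this subpath between two
consecutive components of $F\cap P$.

Together with a curve through the interior of $F$, a gap bounds a small disc.
The rest of $P$ does not enter this disc. If $P$ follows a connector, neither
do the rings. The disc consists of a part of $F$ and a disc of $M$, which we
call a \emph{bay} of $F$. The bay is bounded by the gap and a path on $F$, its
\emph{shore}. An inner vertex of the shore lies only on $F$ and on faces of the
bay. By planarity, two bays on the same side of $P$ are nested or have disjoint
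interiors.

To \emph{trim} one side of $P$, replace the gap of every maximal bay on that
side by its shore. The result $P'$ is again a cycle, or a path with the same
ends, and it follows the same curve.

\Head{Claim A} Every face on the trimmed side meets $P'$ in a connected set. So
does every face in a removed bay, and every face on the other side that met
$P$ in a connected set.
\smallskip

\noindent
A face that remains on the trimmed side lies in no bay. Hence all its own bays
are maximal, and it loses no point of contact with $P$. Its shores join the
components of its old intersection, and it gains no other contacts.

A face $G$ in a maximal bay of $F$ meets $P'$ in $G\cap F$. This set is
connected, because $M$ is polyhedral.

Finally let $G$ lie on the other side, with $G\cap P$ connected. If $G\cap P'$
is disconnected, then $G$ contains a whole gap of some face $F$. The ends of the
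gap lie on both $F$ and $G$, so they are joined by a common edge of these
faces. As $F$ and $G$ lie on different sides, this edge belongs to $P$. But the
ends of the gap lie in different components of $F\cap P$, a contradiction.
\qedclaim

Call a path or cycle \emph{clean} if every face of $M$ meets it in a connected
set. By Claim~A, trimming first one side and then the other makes $P$ clean.

First make the rings clean. Extend each connector at both ends by small paths
to the new rings. From the resulting walk extract a path that follows the
connector and meets the new rings exactly in its ends. Then make this path
clean. It reaches each of its rings close to the old branch point and from the
old side. We obtain a subdivision of $\Gamma$ with the same rotation system, in
which all rings and connectors are clean. It divides $\Sigma$ into four discs.
We keep the names $S_i$ and $t_i$.

\Head{Sheets and pockets} Trim the inner side of every cycle $\partial S_i$, and
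remove the maximal bays from $S_i$. By Claim~A, and since faces are small, what
remains is a sheet.

Because rings and connectors are clean, each gap in this step has in its
interior a branch point at which $\partial S_i$ turns from a connector to a
ring. Consider a branch point $t=t_i$, with ring $R$ and connector $Z$. There is
at most one maximal bay $\beta^+\subseteq S_{i+1}$ at $t$, and at most one
maximal bay $\beta^-\subseteq S_{i-1}$. The shore $Q^\pm$ of $\beta^\pm$ runs from
a vertex $z^\pm\in Z-t$ to a vertex $r^\pm\in R-t$. If the bay does not exist,
let $\beta^\pm$, $Q^\pm$, $z^\pm$ and $r^\pm$ all be $t$.

Put $T_i=\beta^+\cup\beta^-$. This is a single vertex or a disc, since two bays
meet in a non-trivial segment of $Z$. Let $a_i=r^+$ and $b_i=r^-$, and let $s_i$
be whichever of $z^+,z^-$ is farther from $t$ along $Z$. The sides are
\[
X_i=Z[s_i,z^+]\cup Q^+,\qquad Y_i=Q^-\cup Z[z^-,s_i],\qquad B_i=R[b_i,a_i].
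\]
A face of $\beta^+$ meets $X_i$ in its intersection with $Q^+$, which is
connected by Claim~A. It meets $Y_i$ and $B_i$ in its intersections with
subpaths of $Z$ and $R$, which are connected as well. The same applies to
$\beta^-$. Hence $T_i$ is a pocket.

Let $A_i$ be the part of the ring strictly between $a_i$ and $b_{i+1}$. Split
the part of each connector strictly between its two pockets at an edge near the
middle. The two halves, directed away from their pockets, are the stems. Now
(F1) and (F2) hold. Arcs and stems are not small, so (F3) holds too.

\Head{Lids} Consider the arc $A_0^0$, which lies between $S_0$ and $S_1$. Say
that one of its vertices has \emph{type} $i\in\{0,1\}$ if an edge leads from it
into the interior of $S_i$. Every vertex has at least one type. Both types occur
on every subpath that is not small, since a subpath without type $i$ lies on a
single face.

In the middle third of the arc choose a vertex $v$ of type $0$ and a vertex $w$
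of type $1$, with $w$ equal to $v$ or later than $v$, as close together as
possible. Either $w=v$, or $w$ is the successor of $v$ and each of the two has
only one type. Take the edge entering $v$ as the lid of $S_1$, and the edge
leaving $w$ as the lid of $S_0$. Then $D_1$ begins with $v$, $E_0$ ends with $w$,
and $D_0\subseteq D_1$. The small path $C_0\cap\partial S_0$ begins at $v$, and
the small path $C_1\cap\partial S_1$ ends at $w$. The same choice on $A_2^0$
completes (F4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are Proposition~\ref{prop:lower}. Let $\rho(g)\ge3$ be large
enough for Proposition~\ref{prop:frame}, and let $M$ be as in (i). A core $M_0$
of $M$ has a frame. By Proposition~\ref{prop:orders} it has a separating family
of four orders. Proposition~\ref{prop:extend} gives $\dim(\PP_{M^+})\le4$, and
\eqref{eq:core} finishes the proof.
\end{proof}

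\begin{proof}[Proof of Corollary~\ref{cor:height}]
Let $G$ be the cover graph of a poset of height two, so that $G$ is bipartite.
Into each face, with boundary walk of length $m$, glue the cylindrical grid that
is the product of an $m$-cycle and a path of length $2\rho(g)$. Close it with a
central vertex adjacent to every second vertex of the innermost cycle. This
gives a bipartite quadrangulation $G'$ with $G$ as an induced subgraph.

Consider a cycle of $G'$ of length less than $2\rho(g)$. If it misses $G$, it
lies in a disc. Otherwise it misses the central vertices, and retracts along the
cylinders to a closed walk of $G$ that is no longer. In both cases it is
contractible. Hence $G'$ is the vertex-face incidence graph of a map $M$ of
face-width at least $\rho(g)$, and the given poset is a subposet of $\QQ_M$.

For the second statement, apply the first to the graph obtained by subdividing
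every edge of $G$ once.
\end{proof}

\section{Concluding remarks}

We have determined the dimension of locally planar maps on all orientable
surfaces, and shown that the value four characterizes these surfaces. Two
questions are left open.

\medbreak\noindent$\bullet$ \emph{The value on non-orientable surfaces.}
We have proved only that the dimension is at least five. Every closed surface
embeds in $\RR^4$, so the argument of Proposition~\ref{prop:lower} cannot give
more. Is the dimension of every locally planar map on a non-orientable surface
exactly five?

\medbreak\noindent$\bullet$ \emph{The necessary face-width.}
Our bound $\rho(g)$ comes from Theorem~\ref{thm:rs}, and we have not made it
explicit. How does the least admissible value grow with $g$? The toroidal map of
$K_5$ from the introduction has face-width two. We do not know whether every
polyhedral map on the torus has dimension four.

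\end{document}
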